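\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\abs}[1]{\left|#1\right|}

\title[Equal Norm Parseval Frame Fields]{Equal Norm Parseval Frame Fields: General Position and Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballas, Karabatman, Needham, and Shonkwiler proved that, for $d>2$ and $n\geq 2d+2$, the Euler class decides whether an orientable rank-$d$ vector bundle over a $d$-manifold carries an equal norm Parseval frame field of size $n$. We give a short elementary proof: perturb $n$ copies of a nowhere zero section, then rescale them by minimizing a determinant in each fiber. The same argument turns a nowhere zero section into such a frame field over a base of any dimension $k$, with no orientability assumption, once $(d-1)(n-d)>kd$. Examples show that this bound is optimal, except possibly for the case of equality.
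\end{abstract}

\maketitle

\section{Introduction}

Let $E\to M$ be a real vector bundle of rank $d$ with a fiberwise inner product. It has a global orthonormal basis only if it is trivial, but one can look for a redundant substitute. Continuous sections $\sigma_1,\ldots,\sigma_n$ form a \emph{Parseval frame field of size $n$} if
\[
v=\sum_{i=1}^n\langle v,\sigma_i(p)\rangle\,\sigma_i(p)\qquad\text{for all $p\in M$ and $v\in E_p$.}
\]
The frame field is \emph{equal norm} if all of the vectors $\sigma_i(p)$ have the same length. In a single vector space these are central objects of frame theory \cite{Waldron}. On a bundle their existence is a topological question, since none of the $\sigma_i$ may vanish anywhere. The purpose of this paper is to give a simple proof of the following theorem of Ballas, Karabatman, Needham, and Shonkwiler.

\begin{theorem}[{\cite[Theorem 1.1]{BKNS}}]\label{thm:main}
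Suppose that $d>2$ and $n\geq 2d+2$. An orientable rank-$d$ vector bundle $E$ over a $d$-manifold has an equal norm Parseval frame field of size $n$ if and only if its Euler class $e(E)$ vanishes.
\end{theorem}

Our proof uses the Euler class only to supply one nowhere zero section. It therefore gives a more general statement at no extra cost.

\begin{theorem}\label{thm:general}
Let $E$ be a vector bundle of rank $d\geq 2$ over a $k$-manifold, and suppose that
\begin{equation}\label{eq:range}
(d-1)(n-d)>kd.
\end{equation}
If $E$ has a nowhere zero section, then it has a smooth equal norm Parseval frame field of size $n$.
\end{theorem}

Throughout, manifolds are smooth and second countable, and bundles and their inner products are smooth. We do not assume that $M$ is compact, connected, or orientable.

\subsection{Overview of techniques}

Call a list of $n$ vectors in a $d$-dimensional space \emph{stable} if none of them is zero and, for $0<\ell<d$, every $\ell$-dimensional subspace contains fewer than $\ell n/d$ entries of the list. The proof has two steps. First, a dimension count shows that a generic small perturbation of $(s,\ldots,s)$, where $s$ is a unit section, is stable in every fiber. Second, we make a stable list $v_1,\ldots,v_n$ equal norm Parseval by minimizing $\det\sum_i e^{t_i}v_iv_i^\ast$ subject to $\sum_i t_i=0$. The minimum is unique and nondegenerate, so it varies smoothly from fiber to fiber. Beyond standard facts about vector bundles, we need only the easy case of Sard's theorem, the Cauchy--Binet formula, and the implicit function theorem.

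\subsection{Relations to previous work}

Freeman, Poore, Wei, and Wyse \cite{FPWW} raised the existence problem for bundles with a nowhere zero section, and Freeman, Hotovy, and Martin \cite{FHM} treated the tangent bundles of odd-dimensional spheres. Parseval frame fields with no condition on the norms are studied in \cite{BNS}.

The closest work is \cite{BKNS}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. Building on \cite{CNS}, its authors use geometric invariant theory and a gradient flow to retract the semistable part of a Grassmannian onto the equal norm locus. They then compute a relative homotopy group and identify the $n$ components of an obstruction class with $e(E)$. Two observations let us omit all of this. Starting from $n$ copies of one section keeps all $n$ sections away from zero, so there is no obstruction to compute. And in the range \eqref{eq:range} one can arrange stability rather than just semistability, so the limit of a flow can be replaced by a nondegenerate minimum. The codimension $(m-\ell)(d-\ell)$ in our first step is the same one that appears in \cite[\S5]{BKNS}. We do not reprove the further results of that paper on homotopy groups and on frame fields of size $2d$.

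In a single vector space, our second step is the known construction of \emph{radial isotropic position}, found in different forms by Tyler \cite{Tyler}, Barthe \cite{Barthe}, and Forster \cite{Forster}. The determinant and its Cauchy--Binet expansion come from Barthe's approach; see also \cite{CLL,AKS}. Smooth dependence on the data was studied for Brascamp--Lieb inequalities by Valdimarsson \cite{Valdimarsson}. Lemma~\ref{lem:greedy} is Edmonds' greedy argument \cite{Edmonds}, which is also used in \cite[Theorem 4.4]{BKNS}. Hamilton and Moitra \cite{HM} simplified the Paulsen problem by perturbing a frame and then putting it in radial isotropic position. Our contribution is to carry out such a plan over a manifold, starting from one section. We prove both steps in full.

\subsection{Outline}

Section~\ref{sec:background} fixes notation and lists the facts about bundles that we quote. Sections~\ref{sec:stable} and~\ref{sec:scaling} contain the two steps, and Section~\ref{sec:proofs} combines them. Section~\ref{sec:examples}, which is not needed for the proofs, tests the bound \eqref{eq:range} against examples.

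\subsection*{Declaration of AI usage}
This paper, including its proofs, was written by an AI model.

\section{Background}\label{sec:background}

\subsection{Finite frames}

For a vector $v$ in a $d$-dimensional inner product space, let $vv^\ast$ denote the operator $u\mapsto\langle u,v\rangle v$. The Parseval condition reads $\sum_i\sigma_i\sigma_i^\ast=\Id$. Taking traces, if the vectors of a Parseval frame share a common length, then $\abs{\sigma_i}^2=d/n$. It is therefore enough to check the equal norm condition one fiber at a time.

\subsection{Vector bundles and the Euler class}

We use three classical facts about a rank-$d$ bundle $E\to M$.
\begin{enumerate}
\item[(a)] Finitely many smooth sections suffice to span every fiber \cite[Ch.~4, \S3]{Hirsch}. For compact $M$ this is immediate from a partition of unity.
\item[(b)] If $E$ has a continuous nowhere zero section, then it has a smooth unit section. (Normalize, approximate to within $1/2$ by a smooth section, and normalize again.)
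\item[(c)] If $E$ is oriented and $\dim M=d$, then $E$ has a nowhere zero section if and only if $e(E)=0$ \cite[Property 9.7 and Theorem 12.5]{MS}.
\end{enumerate}

\section{Stable frame fields}\label{sec:stable}

\begin{proposition}\label{prop:stable}
Under the hypotheses of Theorem~\ref{thm:general}, there are smooth sections $v_1,\ldots,v_n$ of $E$ that are stable in every fiber.
\end{proposition}

\begin{proof}
Let $s$ be a smooth unit section. By (a) there is a smooth family of linear surjections $\pi_p:\RR^N\to E_p$. After dividing $\pi_p$ by its Hilbert--Schmidt norm, we may assume that its operator norm is at most $1$. For $a=(a_1,\ldots,a_n)\in(\RR^N)^n$, put
\[
v_i(p)=s(p)+\pi_p(a_i).
\]
On the open set where every $\abs{a_i}<1$, these sections are nowhere zero. It remains to show that almost every $a$ satisfies the condition on subspaces in every fiber.

Fix $0<\ell<d$ and a set $I\subset\{1,\ldots,n\}$ of size $m\geq\ell n/d$. The pairs $(p,L)$, where $L$ is an $\ell$-dimensional subspace of $E_p$, form a manifold $G$ of dimension $k+\ell(d-\ell)$. Consider
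\[
X=\{(p,L,a)\in G\times(\RR^N)^n\mid v_i(p)\in L\text{ for all }i\in I\}.
\]
Since $\pi_p$ is onto, for each $(p,L)$ the defining conditions are $m(d-\ell)$ independent affine equations in $a$. Thus $X$ is a smooth affine bundle over $G$, and
\[
\dim X=Nn+k-(m-\ell)(d-\ell).
\]
We have $m-\ell\geq\ell(n-d)/d>0$ and $\ell(d-\ell)\geq d-1$, so \eqref{eq:range} gives
\[
(m-\ell)(d-\ell)\geq\frac{(n-d)(d-1)}{d}>k.
\]
Hence $\dim X<Nn$, and by Sard's theorem the projection of $X$ to $(\RR^N)^n$ has measure zero. There are finitely many pairs $(\ell,I)$, so some $a$ with every $\abs{a_i}<1$ lies in none of these projections. The corresponding sections are stable in every fiber.
\end{proof}

\section{Scaling to equal norm}\label{sec:scaling}

Let $T=\{t\in\RR^n\mid\sum_it_i=0\}$. For $t\in\RR^n$ and $B\subset\{1,\ldots,n\}$, write $t(B)=\sum_{i\in B}t_i$. Stability enters the argument through the following lemma.

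\begin{lemma}\label{lem:greedy}
Let $v_1,\ldots,v_n$ be a stable list in a space of dimension $d\geq2$. Then the list spans, and for each nonzero $h\in T$ it contains a basis $\{v_i\}_{i\in B}$ with $h(B)>0$.
\end{lemma}

\begin{proof}
The list spans because no hyperplane contains all of it. Relabel so that $h_1\geq\cdots\geq h_n$. Let $r_j$ be the dimension of the span of $v_1,\ldots,v_j$, with $r_0=0$, and put $q_j=r_j-jd/n$. Then $q_0=q_n=0$. For $0<j<n$ we have $q_j>0$: this is clear if $r_j=d$, and otherwise $0<r_j<d$ and stability gives $j<r_jn/d$.

The set $B=\{j\mid r_j>r_{j-1}\}$ indexes a basis. Using $\sum_jh_j=0$ and summing by parts,
\[
h(B)=\sum_{j=1}^nh_j(r_j-r_{j-1})=\sum_{j=1}^nh_j(q_j-q_{j-1})=\sum_{j=1}^{n-1}(h_j-h_{j+1})\,q_j.
\]
The last sum is positive because the $h_j$ are not all equal.
\end{proof}

\begin{proposition}\label{prop:scaling}
If a bundle $E\to M$ of rank $d\geq2$ has smooth sections $v_1,\ldots,v_n$ that are stable in every fiber, then it has a smooth equal norm Parseval frame field of size $n$.
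\end{proposition}

\begin{proof}
For $p\in M$ and $t\in\RR^n$, let
\[
S_p(t)=\sum_{i=1}^ne^{t_i}\,v_i(p)v_i(p)^\ast\qquad\text{and}\qquad f_p(t)=\det S_p(t).
\]
The operator $S_p(t)$ is positive definite because the $v_i(p)$ span $E_p$. By the Cauchy--Binet formula,
\[
f_p(t)=\sum_{\abs{B}=d}c_B(p)\,e^{t(B)},
\]
where $c_B(p)\geq0$ is the Gram determinant of $\{v_i(p)\}_{i\in B}$. This coefficient is positive exactly when $B$ indexes a basis of $E_p$.

Fix $p$. By Lemma~\ref{lem:greedy}, each nonzero $h\in T$ has $h(B)>0$ for some $B$ with $c_B(p)>0$. This has two consequences. First, the Hessian of $f_p|_T$ is everywhere positive definite, since its value on $h$ is $\sum_Bc_B(p)\,e^{t(B)}h(B)^2$. Second, the continuous function $h\mapsto\max\{h(B)\mid c_B(p)>0\}$ has a positive minimum $\delta$ on the unit sphere of $T$. So $f_p(t)\geq c\,e^{\delta\abs{t}}$ on $T$, where $c$ is the smallest nonzero $c_B(p)$.

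It follows that $f_p|_T$ attains its minimum at a point $t(p)$, that this is its only critical point, and that it is nondegenerate. By the implicit function theorem the critical point continues smoothly to nearby fibers, and by uniqueness $p\mapsto t(p)$ is smooth on all of $M$.

Now write $S=S_p(t(p))$ and define smooth sections by
\[
\sigma_i(p)=e^{t_i(p)/2}\,S^{-1/2}v_i(p).
\]
They are Parseval, since $\sum_i\sigma_i\sigma_i^\ast=S^{-1/2}SS^{-1/2}=\Id$. Differentiating the determinant at $t=t(p)$ gives
\[
\frac{\partial f_p}{\partial t_i}=\det S\cdot\tr\bigl(S^{-1}e^{t_i}v_iv_i^\ast\bigr)=\det S\cdot\abs{\sigma_i(p)}^2.
\]
The gradient of $f_p$ at $t(p)$ is orthogonal to $T$, so these $n$ partial derivatives are equal. Hence the $\sigma_i(p)$ have the same length.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Proposition~\ref{prop:scaling} to the sections given by Proposition~\ref{prop:stable}.
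\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any member of an equal norm Parseval frame field is nowhere zero, so if such a frame field exists then $e(E)=0$ by (c). Conversely, if $e(E)=0$ then (c) provides a nowhere zero section. Since $n\geq2d+2$ and $d>2$,
\[
(d-1)(n-d)\geq(d-1)(d+2)=d^2+d-2>d^2,
\]
so Theorem~\ref{thm:general} applies with $k=d$.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

For even $d>2$, the examples of \cite[\S8]{BKNS} show that $2d+2$ cannot be lowered in Theorem~\ref{thm:main}. A variant of their Stiefel--Whitney argument shows that, for all $d\geq2$ and $k\geq1$, the only possible improvement to \eqref{eq:range} is to allow equality. Let $\gamma$ be the tautological line bundle over $\RP^k$ and let $\epsilon^j$ be the trivial bundle of rank $j$. The bundle $E=\gamma\oplus\epsilon^{d-1}$ has a nowhere zero section.

\begin{proposition}
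If $E=\gamma\oplus\epsilon^{d-1}$ has an equal norm Parseval frame field of size $n$, then $(d-1)(n-d)\geq kd$.
\end{proposition}

\begin{proof}
Let $m=\lfloor(d-1)n/d\rfloor+1\leq n$, so that $n-m<n/d$. If a unit vector $u\in E_p$ were orthogonal to $\sigma_1(p),\ldots,\sigma_m(p)$, we would have
\[
1=\sum_{i>m}\langle u,\sigma_i(p)\rangle^2\leq(n-m)\frac dn<1.
\]
So the first $m$ sections define a surjection $\epsilon^m\to E$. Its kernel $K$ has total Stiefel--Whitney class $w(K)=(1+x)^{-1}=1+x+\cdots+x^k$, where $x$ generates $H^1(\RP^k;\ZZ_2)$. Since $w_k(K)\neq0$, the rank $m-d$ of $K$ is at least $k$. Thus $(d-1)n/d\geq m-1\geq d+k-1$, which rearranges to the stated inequality.
\end{proof}

\end{document}
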